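\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tq}{\tilde q}
\newcommand{\tr}{{\rm tr}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf On the Boundary State of a Hole\\[2mm] in Two-Dimensional String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We show that the boundary state proposed for a hole in the $c=1$ matrix model removes exactly one eigenvalue, along the correct trajectory, at all times. Its overall minus sign cannot be avoided with ZZ branes of the bosonic string. In the type 0 string, by contrast, the $(1,2)$ ZZ brane with positive coefficient has the NSNS probe amplitudes of two holes.
\end{abstract}

\baselineskip=18pt

The fermions of the $c=1$ matrix model are the unstable D0-branes of two-dimensional string theory \cite{mv}. In particular the $(1,1)$ Liouville brane of \cite{zz}, with Sen's boundary deformation $\lambda\cosh t$ \cite{sen1}, is an eigenvalue rolling above the Fermi sea \cite{kms}. For a hole in the sea, Gaiotto, Itzhaki and Rastelli \cite{gir} and Douglas et al.\ \cite{hat} proposed to take $\lambda=\frac12+i\alpha$ and to reverse the sign of the boundary state. This accounts for the energy, the time delay and the outgoing radiation. Sen showed that it also accounts for an infinite set of conserved charges. He argued, however, that it does not produce the closed string profile of a hole, and he suggested another candidate \cite{sen3} (see also \cite{sen4}). This leaves two questions. Is the proposed state really a hole? And is the minus sign, which violates Cardy's condition, necessary?

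\medskip

There is a simple reason for doubt. A deep hole turns around far out in the weak coupling region, whereas a ZZ brane sits at strong coupling. The radiation is measured at late times and does not see the turning point. The ground ring \cite{hat} and the conserved charges \cite{sen2,sen3} do depend on the trajectory, but they are not local in space, and the dictionary for the charges was calibrated on the D0-brane itself. One needs the eigenvalue density at finite position and time.

\medskip

In this note we compute that density from the worldsheet, exactly in $\alpha'$ and at leading order in $g_s$. The proposed state turns out to remove one eigenvalue along the classical trajectory and to leave the rest of the sea untouched. We identify the part of the boundary state that corrects the apparently wrong profile. We then show that the minus sign is forced in the bosonic string, both among superpositions of ZZ branes and, under assumptions stated below, among arbitrary boundary states. In the type 0 string we find that the same probe amplitudes can be obtained without it. Our tool is the annulus with an FZZT brane as a probe. It was used for ZZ branes of minimal strings in \cite{kopss}, and for time independent configurations of the two-dimensional string in \cite{long,cdgn}.

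\medskip

We begin with the bosonic string and set $\alpha'=1$. The fermions have $H=\frac12(p^2-x^2)$, and the sea fills the region $x>0$, $H<-\mu$. A classical trajectory, and its energy measured from the Fermi level, are
\be\label{traj}
x(t)=\sqrt{2\mu}\,z(t)\,,\qquad z(t)=\tfrac12\left(u_+e^{t}+u_-e^{-t}\right),\qquad E=\mu\,(1-u_+u_-)\,.
\ee
The trajectory lies in the sea if $u_\pm>0$ and $u_+u_->1$.

On the worldsheet, consider the Euclidean time $X=-it$ at the self-dual radius. Acting on the Neumann state with an element
\be\label{g}
g=\begin{pmatrix} \gamma & iu_+\\ iu_- & \gamma'\end{pmatrix},\qquad \gamma\gamma'=1-u_+u_-\,,
\ee
of the complexified left-moving $SU(2)$ gives a conformal boundary state \cite{cklm,grw}. Its zero-winding part is a boundary state of the non-compact boson, which we call $|u\rangle$. The coefficients of the Ishibashi states in $|u\rangle$ are matrix elements of $g$ in which $\gamma$ and $\gamma'$ have equal powers. They are therefore polynomials in $u_\pm$, and this defines $|u\rangle$ for all complex $u_\pm$. The deformation $\lambda\cosh(t-t_0)$ corresponds to $u_\pm=\sin(\pi\lambda)\,e^{\mp t_0}$, and the lowest component of $|u\rangle$ is Sen's function
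\be\label{f}
f(t)=1+\sum_{l\geq1}\left[(-u_+e^{t})^l+(-u_-e^{-t})^l\right]=\frac{1}{1+u_+e^{t}}+\frac{1}{1+u_-e^{-t}}-1\,.
\ee
Denoting the ZZ branes by $|m,n\rangle$ and suppressing the ghosts, the proposal of \cite{gir,hat} is
\be\label{hole}
|{\rm hole}\rangle=-\,|1,1\rangle\otimes|u\rangle\,,\qquad u_\pm=\cosh(\pi\alpha)\,e^{\mp t_0}\,.
\ee
These values of $u_\pm$ cover the whole sea.

\medskip

The probe is an FZZT brane \cite{fzz} with a Dirichlet condition at time $t$. In the matrix model it inserts the loop operator (see e.g.\ \cite{mar,mtv})
\be\label{W}
W=-\tr\log\big(\mu_B+M(t)\big)\,,\qquad \mu_B=\sqrt{2\mu}\,\cosh\pi s\,,
\ee
up to a polynomial in $\mu_B$. The discontinuity of $\partial W/\partial\mu_B$ at $\mu_B=-x$ gives the eigenvalue density $\rho(x,t)$. Since the fermions are free, adding or removing a narrow wave packet at fixed $\mu$ changes $\langle W\rangle$ by
\be\label{mm}
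\delta\langle W\rangle=\mp\log\big(\mu_B+x(t)\big)\,.
\ee
In string theory the leading change in $\langle W\rangle$ due to an extra brane is the annulus $Z$ between that brane and the probe. The normalization of $Z$ is fixed by the open string trace, so the comparison with (\ref{mm}) has no free parameter.

\medskip

Let us compute $Z$ for $+|1,1\rangle\otimes|u\rangle$. We write $q=e^{-2\pi T}$ and $\tq=e^{-2\pi/T}$. The state $|u\rangle$ carries only integer momenta and a Dirichlet state carries no winding, so their overlap can be evaluated at the self-dual radius. There the state with $\lambda=\frac12$ is a Dirichlet brane at $X=\pi$. The Dirichlet brane at time $t$ is therefore the element $g_D$ of the form (\ref{g}) with $\gamma=\gamma'=0$ and $u_\pm=-e^{\mp t}$. Let $e^{\pm2\pi ia}$ be the eigenvalues of $g_D^{-1}g$. Since $g_D^{-1}=-g_D$,
\be\label{a}
\cos2\pi a=\tfrac12\,\tr\,(g_D^{-1}g)=-z(t)\,.
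\ee
As in \cite{grw}, the overlap is a trace over the two level one representations of $SU(2)$,
\be\label{ZX}
Z_X=\frac{1}{\sqrt2}\,{\rm Tr}\left(g_D^{-1}g\;\tq^{\,L_0-\frac1{24}}\right)
=\frac{1}{\sqrt2\,\eta(\tq)}\sum_{l\in\mathbb Z}\tq^{\,l^2/4}e^{2\pi ila}
=\frac{1}{\eta(q)}\sum_{k\in\mathbb Z}q^{(k+a)^2}.
\ee
The last step is Poisson resummation. As a check, for $u_\pm=1$ we have $a=(X-\pi)/2\pi$, and (\ref{ZX}) counts one string from the probe to each brane of the array at $X\in\pi+2\pi\mathbb Z$. Note that $\cos2\pi la$ is a polynomial in $z$, so at fixed $T$ the overlap is an entire function of $t$ and $u_\pm$. The continuation to real time and to $\lambda=\frac12+i\alpha$ is thus unambiguous.

In the Liouville sector the spectrum between the FZZT brane and $|m,n\rangle$ is \cite{zz}
\be\label{ZL}
Z_L=\frac1{\eta(q)}\sum_j q^{(s+ij)^2/4}\,.
\ee
Here $j=j_1+j_2$, with $j_1=1-m,3-m,\dots,m-1$ and $j_2=1-n,3-n,\dots,n-1$. For the $(1,1)$ brane only $j=0$ appears. The ghosts contribute $\eta(q)^2$ and cancel all the oscillators. Including both orientations of the string, we get
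\be\label{Zint}
Z=\int_0^\infty\frac{dT}{T}\sum_k e^{-2\pi T\left[(k+a)^2+s^2/4\right]}
=\int_0^\infty\frac{dT}{\sqrt2\,T^{3/2}}\;e^{-\pi s^2T/2}\sum_l e^{-\pi l^2/2T+2\pi ila}\,.
\ee
The $l=0$ term diverges at $T\to0$. We subtract $\int dT/\sqrt2\,T^{3/2}$, which is independent of $s$, $t$ and $u$ and so does not affect the density. For real $s>2|{\rm Im}\,a|$ we may then integrate term by term, using
\[
\int_0^\infty \frac{dT}{T^{3/2}}\,e^{-A/T-BT}=\sqrt{\frac\pi A}\,e^{-2\sqrt{AB}}\,,\qquad
\int_0^\infty \frac{dT}{T^{3/2}}\,\big(e^{-BT}-1\big)=-2\sqrt{\pi B}\,.
\]
With $w=e^{-\pi s}$ the result is
\be\label{Zser}
Z=-\pi s+\sum_{l\geq1}\frac{w^l}{l}\,2\cos2\pi la=-\log\big(2\cosh\pi s-2\cos2\pi a\big)\,.
\ee

\medskip

Combining (\ref{a}) and (\ref{Zser}) gives our first result. {\it For all $u_\pm$, the annulus between the probe and $\pm|1,1\rangle\otimes|u\rangle$ is}
\be\label{main}
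\pm Z=\mp\log\big(\mu_B+x(t)\big)+{\rm const}\,,
\ee
{\it with $x(t)$ given by {\rm(\ref{traj})}. In particular the state {\rm(\ref{hole})} changes the eigenvalue density by}
\be\label{rho}
\delta\rho(x,t)=-\,\delta\Big(x-\sqrt{2\mu}\,\cosh(\pi\alpha)\cosh(t-t_0)\Big)\,.
\ee
This is precisely (\ref{mm}). The derivative $\partial Z/\partial\mu_B$ has a single pole, of unit residue, and no cut along the sea. The other eigenvalues therefore do not react to the hole, as befits free fermions. For real $\lambda$ and the upper sign we get one extra eigenvalue, which confirms the sign in (\ref{W}).

It will be useful to know that the probe can be brought all the way to the hole without leaving the domain of convergence of (\ref{Zint}). Points of the sea are $x=\sqrt{2\mu}\cosh\varphi$, and $\mu_B=-x$ corresponds to $\pi s=\varphi+i\pi$. If the hole is at $z(t)=\cosh\varphi_h$, then $a=\frac12+i\varphi_h/2\pi$ and
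\be\label{conv}
\re\left[(k+a)^2+\frac{s^2}{4}\right]=k(k+1)+\frac{\varphi^2-\varphi_h^2}{4\pi^2}\,.
\ee
This is positive for $\varphi>\varphi_h$. At $\varphi=\varphi_h$ the string with $k=-1$ becomes massless. Thus the position of the hole is the point at which a string stretched to the probe goes on shell, and this point can be arbitrarily far from the strong coupling region.

\medskip

We can now see why the profile may appear to be wrong. Following \cite{sen2}, split $|u\rangle$ into two parts. The first is a superposition of Dirichlet states with weight $f$, and is the part that emits propagating closed strings. The second is the remainder, which sources only discrete states. By (\ref{f}), keeping only the first part amounts to replacing $2\cos2\pi la$ in (\ref{Zser}) with $(-u_+e^t)^l+(-u_-e^{-t})^l$. Hence $Z=Z_1+Z_2$, with
\be\label{split}
Z_1=-\log\frac{(1+wu_+e^{t})(1+wu_-e^{-t})}{w}\,,\qquad
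Z_2=\log\frac{(1+wu_+e^{t})(1+wu_-e^{-t})}{1+2zw+w^2}\,.
\ee
Take $u_\pm=\cosh\pi\alpha\equiv e^{\varphi_*}$. On the sea $w=-e^{-\varphi}$, so $Z_1$ is singular on the two light rays
\be\label{rays}
\varphi=\varphi_*\pm t\,.
\ee
These rays cross at $t=0$ and continue to the edge of the sea, $\varphi=0$. For $|t|<\varphi_*$ the first part alone would show two anti-kinks, neither of which turns around where the hole does. This is certainly not the profile of one hole.

The second part looks harmless. Its expansion begins with $Z_2=-(E/\mu)\,w^2+\dots$, and every term is a smooth function that decays at weak coupling. But the series converges only for $\varphi>\varphi_h$, where
\be
\cosh\varphi_h=e^{\varphi_*}\cosh t\,,
\ee
and for $\varphi_*>0$ this equation implies $\varphi_h>\varphi_*+|t|$. Both rays (\ref{rays}) therefore lie in the region where the discrete states have to be summed. Once they are, the numerator in $Z_2$ cancels the two rays exactly and the denominator supplies the hole. At late times $\varphi_h\to\varphi_*+t$, which explains why the first part suffices for the radiation and the time delay found in \cite{gir}.

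\medskip

We turn to the minus sign, and first ask whether other ZZ branes could replace it. In (\ref{ZL}) there are $mn$ shifts $j$. They are symmetric under $j\to-j$ and all have the parity of $m+n$. Each sends $w\to(-1)^jw$ in the series (\ref{Zser}), a mechanism familiar from minimal strings \cite{ss}. The annulus for $|m,n\rangle\otimes|u\rangle$ is therefore
\be\label{mn}
Z=-mn\,\log\Big(\mu_B+(-1)^{m+n}x(t)\Big)+{\rm const}\,.
\ee
Consider a finite sum $\sum_iN_i\,|m_i,n_i\rangle\otimes|u_i\rangle$. Two distinct trajectories agree at no more than one real time, so at generic $t$ they give distinct poles of $\partial Z/\partial\mu_B$. The sum describes one hole if and only if the weights $N_im_in_i$ add up to $-1$ on the trajectory of the hole and to zero on every other trajectory. It follows that {\it there is no solution with all $N_i\geq0$, and {\rm(\ref{hole})} is the only solution made of $(1,1)$ branes. It is also the only solution with a single term and an integer coefficient.}

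\medskip

One might still hope for a brane of a different kind, whose boundary state is not a product of a Liouville and a time factor. There is an obstruction that needs no such factorization. For any boundary condition of the $c=26$ matter theory with a discrete spectrum of stretched strings, the annulus is
\be\label{gen}
Z=\int_0^\infty\frac{dT}{T}\,\prod_{l\geq1}(1-q^l)^2\sum_iq^{\,h_i-1}\,.
\ee
The sum is over all matter states, and the weights $h_i$ may be complex. Move the probe at fixed $t$ along a path that ends at $\mu_B=-x(t)$, and assume that before the endpoint:
\begin{itemize}
\item[(a)] all states in (\ref{gen}) are counted with positive sign;
\item[(b)] no stretched string is tachyonic, that is, $\re h_i>1$;
\item[(c)] the sum $S=\sum_ie^{-2\pi\,\re(h_i-1)}$, and the contribution of $T<1$ after the closed string divergence is subtracted, both stay bounded.
\end{itemize}
Assumption (a) is Cardy's condition and (b) makes the integral converge at large $T$. Assumption (c) says that the annulus at finite modulus, and the exchange of closed strings along a long tube, are regular. By (\ref{conv}), the state (\ref{hole}) satisfies (b) and (c). Our second result is that {\it under {\rm(a)--(c)} the real part of $Z$ is bounded below along the path.} For a hole, (\ref{mm}) requires $\re Z\to-\infty$. So no such boundary state describes a hole.

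To prove the bound it is enough to consider $T>1$. There $0\leq1-\prod(1-q^l)^2\leq3q$, so dropping the product in (\ref{gen}) changes the integral by less than $S$. What remains is $\sum_iE_1(y_i)$, where $y_i=2\pi(h_i-1)$ and $E_1(y)=\int_1^\infty e^{-yT}dT/T$. For $\re y>0$ we have two representations,
\be
E_1(y)=e^{-y}\int_0^\infty\frac{e^{-v}\,dv}{v+y}
=-\gamma_E-\log y+\int_0^1\frac{1-e^{-yv}}{v}\,dv\,.
\ee
If $|y|\geq1$, the first gives $|E_1(y)|\leq e^{-\re y}$. If $|y|\leq1$, the second and $|1-e^{-yv}|\leq|y|v$ give $\re E_1(y)\geq-\gamma_E-1$. In both cases $\re E_1(y)\geq-5e^{-\re y}$. The region $T>1$ thus contributes at least $-6S$ to $\re Z$, which proves the claim.

In physical terms, a massless bosonic string gives $e^Z$ a pole, while a hole needs a zero and hence a massless fermion. The minus sign in (\ref{hole}) supplies this fermion, because it reverses the statistics of the stretched strings \cite{hat,ot}.

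\medskip

This suggests that the type 0 string could behave differently, since it already has fermionic open strings. We now show that it does. Let $t=X^0/\sqrt2$, so that the trajectories keep the form (\ref{traj}), and take the Fermi level below the top of the potential. The tachyon rolls on a non-BPS D0-brane in type 0B and on a brane--antibrane pair in type 0A \cite{tt,hat}. We use probes with no RR coupling, adding an antibrane to the probe where necessary, so that only NSNS states are exchanged. In 0B such probes cannot tell the two sides of the potential apart. In 0A the eigenvalue is a radial variable and no information is lost.

We need three known facts. First, each boundary carries a sign $\nu$ that relates the left and right supercurrents. FZZT branes exist with either sign, while the $(m,n)$ brane has $\nu=(-1)^{m+n}$ in a suitable convention. For the Liouville state of weight $(1+P^2)/2$, the product of the two wave functions is proportional to $\cos(2\pi sP)F_{mn}(P)$, where \cite{fh,ars}
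\be\label{F}
F_{mn}(P)=\frac{\sinh(\pi mP)\sinh(\pi nP)}{\sinh^2(\pi P)}=\sum_je^{\pi jP}
\ee
and $j$ runs over the same values as in (\ref{ZL}). We give the time and ghost factors the same normalization for all $(m,n)$. For the case of interest this is the Cardy normalization: since $F_{12}^2=F_{11}+F_{13}$, the identity has the same multiplicity on the $(1,2)$ brane as on the $(1,1)$ brane.

Second, let $\epsilon$ be the product of the signs $\nu$ of the two boundaries. The Liouville oscillators and the ghosts contribute, respectively,
\be\label{osc}
\prod_{l\geq1}\frac{1+\epsilon\,\tq^{\,l-1/2}}{1-\tq^{\,l}}\qquad{\rm and}\qquad
\epsilon\,\tq^{-1/2}\prod_{l\geq1}\frac{(1-\tq^{\,l})^2}{(1+\epsilon\,\tq^{\,l-1/2})^2}\,.
\ee
The overall $\epsilon$ expresses the fact that branes of opposite $\nu$ couple to the closed string tachyon with opposite signs. It is this sign that makes the Ramond strings between them fermions \cite{type0}.

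Third, the time boson and its partner $\psi$ are equivalent, at the appropriate radius, to three free fermions $\chi^+,\chi^-,\psi$. The rolling tachyon glues these with a matrix $\Gamma\in SO(3,\mathbb C)$ \cite{sen1}. Relative to the Dirichlet state at $t=0$ with the same $\nu$, the diagonal entries of $\Gamma$ are the level $\frac12$ coefficients of Sen's boundary state,
\be
\big(-u_+^2,\ -u_-^2,\ 2u_+u_--1\big)\,,
\ee
where again $u_\pm=\sin(\pi\lambda)e^{\mp t_0}$.

The overlap with the probe in the time sector is then the Fock space trace of the orthogonal matrix $O={\rm diag}(e^{2t},e^{-2t},\epsilon)\,\Gamma$. Since $\det O=\epsilon$, its eigenvalues are $\epsilon$ and $e^{\pm2\pi ia}$. Taking the trace of $O$, we find
\be\label{as}
2\cos2\pi a=-2\epsilon-\left(u_+e^{t}-\epsilon\,u_-e^{-t}\right)^2 .
\ee
By the Jacobi triple product, the Fock space trace is
\be
\prod_{l\geq1}\frac{1+\epsilon\,\tq^{\,l-1/2}}{1-\tq^{\,l}}\ \sum_{l\in\mathbb Z}\tq^{\,l^2/2}e^{2\pi ila}\,.
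\ee
The products cancel against (\ref{osc}), and the annulus becomes
\begin{align}
Z_{mn}(u)&=\epsilon\kappa\int_0^\infty\frac{dT}{T^2}\int_{-\infty}^\infty dP\;\tq^{\,P^2/2}\cos(2\pi sP)\,F_{mn}(P)\sum_l\tq^{\,l^2/2}e^{2\pi ila}\nonumber\\
&=\epsilon\kappa\sum_j\int_0^\infty\frac{dT}{T}\sum_ke^{-\pi T\left[(k+a)^2+(s+ij/2)^2\right]}\nonumber\\
&=-\epsilon\kappa\,mn\,\log\Big(2\cosh2\pi s-2(-1)^{m+n}\cos2\pi a\Big)\,.\label{Zs}
\end{align}
The constant $\kappa>0$ depends on the probe and on whether the theory is 0A or 0B, but not on $m$, $n$ or $u$. In the last step we used (\ref{Zint}) and (\ref{Zser}) with $s$ replaced by $2s+ij$.

\medskip

For the $(1,1)$ brane, the two probes give
\be\label{Z11}
Z_{11}=\begin{cases}
+\kappa\log4\big(\sinh^2\pi s+z(t)^2\big)\,, & \nu=-1\,,\\[1mm]
-\kappa\log4\big(\cosh^2\pi s+\dot z(t)^2\big)\,, & \nu=+1\,.
\end{cases}
\ee
The first line is the contribution of one eigenvalue to the type 0 loop operator $\kappa\,\tr\log(\mu_B^2+M^2)$, with $\mu_B\propto\sinh\pi s$ \cite{hat,tak}. The second line measures its momentum instead, and has the opposite sign. This is in accord with the duality of \cite{hat}, which exchanges $x$ with $p$ and particles with holes. Setting $u_\pm=\cosh(\pi\alpha)e^{\mp t_0}$ and reversing the sign, we see that the type 0 proposal of \cite{gir,hat} also has the correct $x(t)^2$ and $p(t)^2$ at all times.

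Now let $m+n$ be odd, so that $\epsilon$ is reversed for either probe, and define $\tilde u_\pm=\pm iu_\pm$. The right-hand side of (\ref{as}) changes sign under $\epsilon\to-\epsilon$, $u\to\tilde u$. This compensates the factor $(-1)^{m+n}$ inside the logarithm in (\ref{Zs}), while the prefactor $\epsilon$ survives. We arrive at our third result. {\it For both probes and for all $s$, $t$ and $u_\pm$,}
\be\label{odd}
Z_{mn}(\tilde u)=-\,mn\,Z_{11}(u)\qquad(m+n\ {\rm odd})\,.
\ee
{\it Hence the $(1,2)$ brane with tachyon profile $(\frac12+i\alpha)\cosh(t+i\pi/2)$ has the probe amplitudes of two holes, and}
\be\label{pos}
|1,2\rangle\otimes|\tilde u\rangle+|1,1\rangle\otimes|u\rangle\,,\qquad u_\pm=\cosh(\pi\alpha)\,e^{\mp t_0}\,,
\ee
{\it has those of one hole. No coefficient in {\rm(\ref{pos})} is negative.}

For $m+n$ even, (\ref{Zs}) gives $Z_{mn}(u)=mn\,Z_{11}(u)$. So the $(m,n)$ brane carries $(-1)^{m+n}mn$ eigenvalues in general. The factor $mn$ was found for the tension of time independent configurations in \cite{cdgn}, where it is quoted without the sign. The sign is invisible in $F_{mn}$ at real $P$, and comes from $\epsilon$ in (\ref{osc}). It can be checked independently, since the tension is proportional to the one-point function of the Liouville identity operator. That operator has $P=i$, and (\ref{F}) gives $F_{mn}(i)=(-1)^{m+n}mn$.

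\medskip

We end with the limits of these results. All of them concern the leading order in $g_s$. In type 0B we have not computed the RR exchange, which determines on which side of the potential the holes lie. Moreover, the equality of probe amplitudes does not make (\ref{pos}) equivalent to the negative boundary state in every respect. The $(1,2)$ brane supports an additional, tachyonic, $(1,3)$ family of open strings. Its function $f(t)$ also has poles at real times, like the imaginary deformations considered at the end of \cite{gir}. These poles do not affect the annulus, but they have to be dealt with in defining emission amplitudes. It would be interesting to know whether the extra open strings decouple. If they do, holes in the type 0 string can be quantized as ordinary D-branes.

\end{document}
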